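\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}_\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
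\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Dg}{\mathbf{Dg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cot}{Cot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title{Compact generators and faithfully flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By constructing derived quasi-sections of arbitrary faithfully flat ring maps, we prove that dg algebras up to Morita equivalence form a stack for the fpqc topology. This extends To\"en's theorem on the fppf descent of compact generators. We also prove his theorem over all $\EE$-rings, and give applications to $h$-coverings and to algebraic stacks.
\end{abstract}
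\maketitle

\section{Introduction}
To\"en proved in \cite[Thm.~0.2]{Toen} that the existence of a compact generator in a linear category is local for the fppf topology. This is the main step in his realization of every class in $H^2_{\text{\'et}}(X,\mathbb{G}_m)$ by a derived Azumaya algebra. We will prove the corresponding result for the fpqc topology, over every commutative ring. As far as we know, this case has remained open.

We also prove the fppf statement over arbitrary $\EE$-rings. Here the \'etale case is due to Lurie \cite[\S6]{DAGXI} and to Antieau and Gepner \cite[\S6]{AG}. The latter point out in their introduction that To\"en's argument does not obviously carry over, since quotient modules of ring spectra need not be rings. For quasi-finite flat coverings of algebraic stacks, see \cite[Thm.~C]{HR}.

The earlier proofs reduce to a quasi-finite covering, which is then broken into finite coverings and \'etale neighborhoods. An fpqc covering usually has no quasi-finite refinement. Nor can one pass to a limit, because a flat algebra need not be a filtered colimit of finitely presented flat algebras \cite[Tag 0ATE]{Stacks}.

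To state our results, let $A$ be a ring or an $\EE$-ring. An \emph{$A$-linear category} is a module over $\D(A)$ in presentable $\infty$-categories. With the $A$-linear colimit-preserving functors, these form an $\infty$-category $\Lin(A)$. If $B$ is an $A$-algebra, we put $\cC_B=\cC\otimes_{\D(A)}\D(B)$. We consider two subcategories
\[
\Dg(A)\subseteq\Cat(A)\subseteq\Lin(A).
\]
Here $\Cat(A)$ consists of the compactly generated categories and the functors that preserve compact objects. It is equivalent to the $\infty$-category of small, idempotent complete, stable $A$-linear categories. Its full subcategory $\Dg(A)$ consists of the categories with a single compact generator. If $A$ is a ring, these are the derived categories of dg $A$-algebras.

We say that a ring satisfies the \emph{chain condition} if every ascending chain of prime ideals is stationary. Noetherian rings and rings of finite Krull dimension are examples.

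\begin{maintheorem}[Fpqc descent for dg algebras]\label{T:stack}
Let $A\to B$ be a faithfully flat homomorphism of rings, with \v{C}ech nerve $B^\bullet$. Then
\[
\Dg(A)\longrightarrow\Tot\Dg(B^\bullet)
\]
is an equivalence. If $A$ satisfies the chain condition, then so is $\Cat(A)\to\Tot\Cat(B^\bullet)$.
\end{maintheorem}
\begin{proof}
Both functors are fully faithful by Proposition~\ref{P:flat-dual}(1) and (3). They are essentially surjective by Proposition~\ref{P:flat-dual}(1) and Theorem~\ref{T:generators}.
\end{proof}

Recall that $A\to B$ is \emph{descendable} if $A$ lies in the thick tensor ideal of $\D(A)$ generated by $B$ \cite[\S3]{Mathew}. Field extensions are descendable, and so are countably presented faithfully flat maps.

\begin{maintheorem}[Descent of compact generators]\label{T:generators}
Let $A\to B$ be a homomorphism of rings and let $\cC$ be an $A$-linear category. Assume that either
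\begin{enumerate}
\item $A\to B$ is faithfully flat and $\cC$ is $\aleph_1$-compactly generated; or
\item $A\to B$ is descendable and, for each prime $\fp\subseteq A$ of residue characteristic $0$, we have $\mathrm{Tor}^A_i(B,\kappa(\fp))=0$ for $i\gg0$.
\end{enumerate}
If $\cC_B$ has a compact generator, then so has $\cC$. If $\cC_B$ is compactly generated and $A$ satisfies the chain condition, then $\cC$ is compactly generated.
\end{maintheorem}
\begin{proof}
The category $\cC$ is dualizable by Proposition~\ref{P:flat-dual}(2) or Lemma~\ref{L:desc-dual}, so Theorem~\ref{T:dev-ring} applies.
\end{proof}

The assumption on $\cC$ in (1) is necessary for the conclusion. The condition on $\mathrm{Tor}$ in (2) is empty for $\mathbb{F}_p$-algebras. In particular, compact generation is local for the $h$-topology on noetherian schemes of characteristic $p$ (Corollary~\ref{C:h}).

\begin{maintheorem}[Fppf descent over ring spectra]\label{T:spectral}
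Let $A\to B$ be a faithfully flat map of $\EE$-rings, not necessarily connective, such that $\pi_0B$ is a finitely presented $\pi_0A$-algebra. Let $\cC$ be an $A$-linear category. If $\cC_B$ is compactly generated (resp.\ has a compact generator), then the same holds for $\cC$.
\end{maintheorem}
\begin{proof}
The map is descendable \cite[\S3]{Mathew}. Now apply Lemma~\ref{L:desc-dual} and Theorem~\ref{T:dev-spectral}.
\end{proof}

Our substitute for a finite covering is an \emph{ind-perfect} algebra: a filtered colimit of commutative $A$-algebras, in the derived sense, that are perfect as $A$-modules. To each prime $\fp$ we attach an ind-perfect algebra $T$ with $\pi_0T=A/\fp$. Every faithfully flat $A$-algebra maps to $T$ after localizing at $\fp$ and enlarging the residue field (Theorem~\ref{T:quasi-section}). In characteristic $p$ this comes from divided powers, and in characteristic $0$ from a parity argument of rational homotopy theory. The gluing step is supplied by Efimov's theorem on extensions of compactly generated categories (Lemma~\ref{L:efimov}).

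\begin{remark}
The rings in Theorems~\ref{T:stack} and~\ref{T:generators} are ordinary rings, whereas To\"en's fppf theorem also allows simplicial ones. We make no claim about fpqc descent over derived rings. The chain condition is used once, to choose a maximal element in a set of primes. For a single generator such an element always exists.
\end{remark}

\subsection*{Conventions}
A ring is an ordinary commutative ring. Algebras are $\EE$-algebras unless they are called associative. Tensor products are derived, gradings are homological, and $\Hom$ denotes the mapping spectrum, which is an $A$-module in an $A$-linear category. We write $\cC^\omega$ for the compact objects of $\cC$.

The category $\cC_B$ is the category of $B$-modules in $\cC$. It is generated by the objects $x_B=x\otimes_AB$. If $x$ is compact, then so is $x_B$, and $\Hom(x_B,y_B)=\Hom(x,y)\otimes_AB$. Thus base change takes a set of compact generators to a set of compact generators.

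\section{Categories without compact objects}
In this section $A$ is an $\EE$-ring. Since $\D(A)$ is rigid, an $A$-linear category is dualizable in $\Lin(A)$ if and only if it is dualizable as a presentable stable $\infty$-category. For the same reason, a colimit-preserving adjoint of an $A$-linear functor is $A$-linear \cite[Ch.~1, \S9]{GR}.

We call a localizing subcategory \emph{smashing} if its inclusion has a colimit-preserving right adjoint. A smashing subcategory of a dualizable category is a retract of it, hence dualizable. Compactly generated categories are dualizable. Conversely, a dualizable category $\cC$ is $\aleph_1$-compactly generated, and the colimit functor $\mathrm{Ind}(\cC^{\aleph_1})\to\cC$ has a fully faithful left adjoint; see \cite[\S D.7]{SAG} and \cite[\S2]{Efimov}. Every dualizable $A$-linear category $\cC$ therefore fits in a sequence of $A$-linear categories
\begin{equation}\label{E:presentation}
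\cC\subseteq\cD\xrightarrow{F}\cE=\cD/\cC,
\end{equation}
where $\cD$ is compactly generated and $\cC$ is smashing. Then $F$ preserves compact objects, $\cE$ is compactly generated, and $\cC^\omega=\cC\cap\cD^\omega$. Such sequences are stable under base change.

The next lemma is a form of Efimov's theorem that a dualizable extension of compactly generated categories is compactly generated \cite{Efimov}.

\begin{lemma}\label{L:efimov}
Let $\cC$ be a dualizable $A$-linear category, and let $\overline{\cC}$ be its quotient by the localizing subcategory $\cL$ generated by $\cC^\omega$. Then $\overline{\cC}$ is dualizable and has no non-zero compact objects. If $B$ is an $A$-algebra and $\cC_B$ is compactly generated (resp.\ has a compact generator), then the same holds for $\overline{\cC}_B$.
\end{lemma}
\begin{proof}
Choose \eqref{E:presentation}. As $\cL$ is generated by compact objects of $\cD$, its right orthogonal $\cL^\perp\simeq\cD/\cL$ is closed under colimits and compactly generated. The right adjoint $\cD\to\cC$ takes $\cL^\perp$ into $\cC\cap\cL^\perp\simeq\overline{\cC}$. Hence $\overline{\cC}$ is smashing in $\cD/\cL$, and so is dualizable.

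Let $c\in\overline{\cC}$ be compact. It is then compact in $\cD/\cL$. By the Thomason--Neeman localization theorem \cite[Thm.~2.1]{Neeman}, $c\oplus c[1]$ is the image of some $d\in\cD^\omega$. This object is an extension of $c\oplus c[1]$ by an object of $\cL$, so it lies in $\cC$. Thus $d\in\cC^\omega\subseteq\cL$ and $c=0$.

Finally, $\cC_B\to\overline{\cC}_B$ has a fully faithful right adjoint that preserves colimits. It therefore takes a set of compact generators to a set of compact generators.
\end{proof}

To prove that $\cC$ is compactly generated, we must show that $\overline{\cC}=0$. We do this by studying the morphisms of $\cD^\omega$ that are killed by $F$, as in Krause's work on smashing subcategories \cite{Krause00}.

\begin{lemma}\label{L:vanishing}
Let $\cC$ be a dualizable $A$-linear category with $\cC^\omega=0$. Let $T=\varinjlim T_\lambda$ be a filtered colimit of $A$-algebras such that $\cC_T$ is compactly generated, and let $N$ be an $A$-module. Suppose that for every $\lambda$ there are
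\begin{itemize}
\item a $T_\lambda$-module $M_\lambda$ that is perfect over $A$; and
\item an $A$-module $N_\lambda$ such that $N$ is a retract of $M_\lambda\otimes_AN_\lambda$.
\end{itemize}
Then $c\otimes_AN=0$ for every $c\in\cC$.
\end{lemma}
\begin{proof}
Choose \eqref{E:presentation}. Let $\phi\colon x\to y$ be a morphism in $\cD^\omega$ with $F(\phi)=0$. We claim that $\phi\otimes_AN=0$.

The morphism $\phi$ factors through an object of $\cC$. Since $x_T$ is compact and $\cC_T$ is compactly generated, $\phi_T$ factors through an object $z\in(\cD_T)^\omega$ with $F_T(z)=0$. Because $\cD$ and $\cE$ are compactly generated, we have
\[
(\cD_T)^\omega=\varinjlim(\cD_{T_\lambda})^\omega,\qquad(\cE_T)^\omega=\varinjlim(\cE_{T_\lambda})^\omega.
\]
So for some $\lambda$, the morphism $\phi_{T_\lambda}$ factors through an object $z_\lambda\in(\cD_{T_\lambda})^\omega$ that lies in $\cC_{T_\lambda}$.

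Consider the functor $-\otimes_{T_\lambda}M_\lambda\colon\cD_{T_\lambda}\to\cD$. It takes $\cC_{T_\lambda}$ into $\cC$. It also preserves compact objects, since it takes the generator $w_{T_\lambda}$, for $w\in\cD^\omega$, to the compact object $w\otimes_AM_\lambda$. The image of $z_\lambda$ thus belongs to $\cC^\omega=0$. Hence $\phi\otimes_AM_\lambda=0$, and the claim follows.

Now write $c\in\cC$ as a filtered colimit of objects $x_i\in\cD^\omega$. The objects $F(x_i)$ are compact and have colimit zero. So for each $i$ there is a transition map $x_i\to x_j$ killed by $F$. By the claim, $x_i\otimes_AN\to x_j\otimes_AN$ is zero. Mapping in compact objects of $\cD$, we see that $c\otimes_AN=\varinjlim x_i\otimes_AN=0$.
\end{proof}

\begin{corollary}\label{C:ind-perfect}
Let $\cC$ be a dualizable $A$-linear category with $\cC^\omega=0$, and let $T$ be an ind-perfect $A$-algebra. If $\cC_T$ is compactly generated, then $\cC_T=0$.
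\end{corollary}
\begin{proof}
Write $T=\varinjlim T_\lambda$ with $T_\lambda$ perfect. Take $M_\lambda=T_\lambda$ and $N=N_\lambda=T$.
\end{proof}

\begin{corollary}\label{C:fields}
Let $L/k$ be a field extension and let $\cC$ be a dualizable $k$-linear category. If $\cC_L$ is compactly generated, then so is $\cC$.
\end{corollary}
\begin{proof}
Write $L$ as the union of its finitely generated $k$-subalgebras $T_\lambda$. Let $M_\lambda$ be the quotient of $T_\lambda$ by a maximal ideal; it is non-zero and finite over $k$. Lemma~\ref{L:vanishing}, with $N=N_\lambda=k$, gives $\overline{\cC}=0$.
\end{proof}

We will also need the following standard observation.

\begin{lemma}\label{L:single}
Let $A\to B$ be faithfully flat or descendable, and let $\cC$ be a dualizable $A$-linear category.
\begin{enumerate}
\item If $c\in\cC$ and $c\otimes_AB=0$, then $c=0$.
\item If $\cC$ is compactly generated and $\cC_B$ has a compact generator, then $\cC$ has a compact generator.
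\end{enumerate}
\end{lemma}
\begin{proof}
The modules $M$ with $c\otimes_AM=0$ form a thick tensor ideal, which proves (1) in the descendable case. In the flat case, choose \eqref{E:presentation} and use that $\Hom(x,c\otimes_AB)=\Hom(x,c)\otimes_AB$ for $x\in\cD^\omega$.

For (2), a compact generator of $\cC_B$ lies in the thick subcategory generated by $x_B$ for a single $x\in\cC^\omega$. If $\Hom(x,c)=0$, then $\Hom(x_B,c_B)=0$. Thus $c_B=0$, and $c=0$ by (1).
\end{proof}

\section{Ind-perfect quasi-sections}
An fppf covering has quasi-finite flat quasi-sections \cite[17.16.2]{EGA}. The aim of this section is the following replacement, which needs no finiteness assumptions.

\begin{theorem}\label{T:quasi-section}
Let $A$ be a ring, let $\fp$ be a prime of $A$ and put $k=\kappa(\fp)$. There exist
\begin{itemize}
\item a connective ind-perfect $A$-algebra $T$ with $\pi_0T=A/\fp$; and
\item a map of $\EE$-rings $k\to T_\fp$ that is the identity on $\pi_0$,
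\end{itemize}
with the following property. Let $A\to B$ be a homomorphism of rings such that $B\otimes_Ak$ is non-zero and, if $k$ has characteristic $0$, bounded. Then there are a field extension $L/k$ and a map of $A$-algebras $B\to T_\fp\otimes_kL$.
\end{theorem}

Here $A$ acts on $T_\fp\otimes_kL$ through $T_\fp$. This action need not factor through $k$.

\begin{example}
Let $A=\Q[\epsilon]/(\epsilon^2)$. We may take for $T$ the Koszul algebra on $\epsilon$. The flat algebra $B=A[x]/(x^2-\epsilon)$ has no $A$-algebra map to $A\otimes_\Q L$ for any field $L$. But it maps to $T$: send $x$ to $0$ and use the null-homotopy of $\epsilon$ in $T$.
\end{example}

We begin with three lemmas. If $E$ is an associative algebra over a ring $A$, put $\supp E=\{\fp\in\Spec A: E\otimes_A\kappa(\fp)\neq0\}$.

\begin{lemma}\label{L:support}
If $E\neq0$, then $\supp E$ is non-empty and has an element that is maximal under inclusion.
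\end{lemma}
\begin{proof}
We use the tensor nilpotence theorem of Hopkins, Neeman and Thomason \cite[Thm.~3.6]{Thomason}: a morphism from a perfect complex to an arbitrary complex that vanishes over every residue field is tensor nilpotent. If $\supp E$ is empty, then the unit $A\to E$ is tensor nilpotent. Multiplying in $E$, we find that $1=0$.

Now let $(\fp_i)$ be a non-empty chain in $\supp E$, with union $\fq$. Then $E\otimes_AA/\fq$ is a filtered colimit of the non-zero algebras $E\otimes_AA/\fp_i$, so it is non-zero. By the first part, some element of $\supp E$ contains $\fq$. Zorn's lemma finishes the proof.
\end{proof}

Let $R$ be a strictly commutative dg ring in non-negative degrees. Recall Tate's process of killing cycles \cite{Tate}, \cite[\S6.1]{Avramov98}. A cycle of even degree is killed by an exterior variable. A cycle of odd degree is killed by a divided power variable $y$, with
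\[
y^{(i)}y^{(j)}=\tbinom{i+j}{i}y^{(i+j)},\qquad d(y^{(i)})=(dy)\,y^{(i-1)}.
\]
Killing cycles of degree $n$ divides $H_n$ by the submodule that they generate, and leaves lower homology unchanged. We write $R\langle X\rangle$ for the result of successively adjoining a set $X$ of such variables.

\begin{lemma}\label{L:tate}
Suppose that every variable in $X$ has odd degree, or that $pR=0$ for a prime number $p$. Then $R\langle X\rangle$ is an ind-perfect $R$-algebra.
\end{lemma}
\begin{proof}
For a finite subset $Y\subseteq X$ and $e\geq1$, let $R_{Y,e}$ be the $R$-span of the monomials in $Y$ whose divided power exponents are all less than $p^e$. (In the first case there are no such exponents.) This is a subalgebra, since $p$ divides $\binom{i+j}{i}$ whenever $i,j<p^e\leq i+j$. It is stable under $d$ if $dy\in R_{Y,e}$ for all $y\in Y$.

The pairs $(Y,e)$ with this property are cofinal. Indeed, $dy$ involves finitely many variables, all of smaller degree than $y$. So we can enlarge $Y$ to a finite set containing all variables that occur in the differentials of its elements, and then enlarge $e$.

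For such a pair, filter $R_{Y,e}$ by the degree of the monomials. This is a finite filtration by dg $R$-modules, and its quotients are finite sums of shifts of $R$. Thus $R_{Y,e}$ is perfect.
\end{proof}

The next lemma is the algebraic form of the fact that a simply connected space whose reduced rational cohomology lies in odd degrees is rationally a wedge of spheres (cf.~\cite{HS}).

\begin{lemma}\label{L:formal}
Let $R$ be a connective $\EE$-ring such that $k=\pi_0R$ is a field of characteristic $0$ and $\pi_{2i}R=0$ for all $i>0$. Then $R$ is equivalent to the trivial square-zero extension $k\oplus V$, where $V=\bigoplus_{n>0}(\pi_nR)[n]$.
\end{lemma}
\begin{proof}
A transcendence basis of $k$ gives a map $\Q[t_i]\to R$, since the source is a free $\Q$-algebra. The field $k$ is a filtered colimit of \'etale $\Q[t_i]$-algebras, so this map extends to a section $k\to R$ of the truncation \cite[\S7.5.4]{HA}. Hence $R=k\oplus J$, where $J$ is a non-unital commutative dg $k$-algebra with homology $V$.

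Homotopy transfer gives a $C_\infty$-structure $(m_n)_{n\geq2}$ on $V$ that is equivalent to $J$. The operation $m_n$ has degree $n-2$, so it takes $n$ elements of odd degree to an element of even degree. Thus every $m_n$ vanishes, and $J$ is quasi-isomorphic to $V$ with zero multiplication \cite[\S\S10.3, 11.4]{LV}.
\end{proof}

The following proposition is the main point in characteristic $0$. It is an analogue of the vanishing of even rational Gottlieb groups \cite{FH}. For noetherian local rings, Avramov proved a related vanishing of connecting maps in Andr\'e--Quillen homology \cite[Thm.~4.7]{Avramov99}. Tensor nilpotence lets us avoid all finiteness conditions.

\begin{proposition}\label{P:section}
Let $k$ be a field of characteristic $0$, let $V$ be a graded vector space in odd positive degrees, and put $R=k\oplus V$. Let $C$ be a connective $R$-algebra. Suppose that $\overline{C}=C\otimes_Rk$ is bounded and admits a $k$-algebra map $x\colon\overline{C}\to k$. Then there is a map of $R$-algebras $C\to R$.
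\end{proposition}
\begin{proof}
For a connective augmented $k$-algebra $D$, put $\Cot(D)=\mathbb{L}_{D/k}\otimes_Dk$. The functor $\Cot$ is left adjoint to $W\mapsto k\oplus W$. In characteristic $0$ there is a natural Hochschild--Kostant--Rosenberg isomorphism of graded algebras
\begin{equation}\label{E:HKR}
\pi_*(k\otimes_Dk)\cong\Sym_k\bigl(\pi_*(\Cot(D)[1])\bigr)
\end{equation}
(cf.~\cite[\S7]{Quillen}). Explicitly, if $D$ is a semi-free commutative dg algebra with augmentation ideal $J$, then $\Cot(D)=J/J^2$. The isomorphism is induced by the map $[a_1|\cdots|a_m]\mapsto\frac{1}{m!}\bar a_1\cdots\bar a_m$ on the bar construction.

Use $x$ to augment $C$. Let $\Cot(R)\to V$ be the counit, and form the pushout
\[
P=\Cot(C)\amalg_{\Cot(R)}V.
\]
By adjunction, a retraction of $V\to P$ gives a retraction of $R\to C$. As $k$ is a field, it is enough to show that $V\to\pi_*P$ is injective.

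Suppose that a non-zero $\eta\in V$, of degree $n$, is in the kernel. Choose a projection $V\to k\eta$, and put $\Lambda=k\oplus k\eta$ and $C'=C\otimes_R\Lambda$. Since $n$ is odd, $\Lambda$ is the free $k$-algebra on $\eta$, and $\Cot(\Lambda)=k\eta$. Since $\Cot$ preserves pushouts, $\Cot(C')=P\amalg_Vk\eta$. Therefore $\Cot(\Lambda)\to\Cot(C')$ is zero.

Put $S=k\otimes_\Lambda k$. By \eqref{E:HKR}, $\pi_*S$ is a polynomial ring on a class $u$ of even degree $n+1$, and $u$ maps to zero in $\pi_*(k\otimes_{C'}k)$. On the other hand, $\overline{C}=C'\otimes_\Lambda k$. So $S=k\otimes_{C'}\overline{C}$ is a $\overline{C}$-algebra, and $S\otimes_{\overline{C}}k=k\otimes_{C'}k$. It follows that
\begin{equation}\label{E:zero}
S[u^{-1}]\otimes_{\overline{C}}k=0.
\end{equation}

Now consider the algebra $E=S[u^{-1}]\otimes_{\overline{C}}\pi_0\overline{C}$ over the ring $\pi_0\overline{C}$. The Postnikov filtration of $\overline{C}$ is finite, and its quotients are shifts of $\pi_0\overline{C}$-modules. As $S[u^{-1}]\neq0$, we get $E\neq0$. Let $\fm$ be the kernel of $x\colon\pi_0\overline{C}\to k$. This maximal ideal maps to zero in $\pi_0S=k$, and hence in $\pi_0E$. So $\supp E=\{\fm\}$ by Lemma~\ref{L:support}. This contradicts \eqref{E:zero}.
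\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quasi-section}]
Given $B$, we take for $L$ a residue field of the non-zero ring $\pi_0(B\otimes_Ak)$.

Suppose that $k$ has characteristic $p>0$, and put $T=A/\fp$. Then $T_\fp=k$ and $B$ maps to $T_\fp\otimes_kL=L$. It remains to see that $T$ is ind-perfect. Apply Tate's process to a surjection onto $A$ from a polynomial ring over $\Z$. This gives a quasi-isomorphism $Q\to A$, where $Q$ is a strictly commutative dg ring that is free as a graded abelian group. Then $Q/pQ$ is perfect over $Q$ and surjects onto $A/\fp$. Apply the process again to get a quasi-isomorphism $(Q/pQ)\langle X\rangle\to A/\fp$. By Lemma~\ref{L:tate}, $A/\fp$ is ind-perfect over $Q/pQ$, and hence over $Q\simeq A$.

Suppose that $k$ has characteristic $0$. Adjoin variables of degree $1$ to $A$ to kill $\fp$. Then adjoin variables of degree $3$ to kill $H_2$, variables of degree $5$ to kill $H_4$, and so on. The result $T=A\langle X\rangle$ is ind-perfect by Lemma~\ref{L:tate}. It has $\pi_0T=A/\fp$ and $\pi_{2i}T=0$ for $i>0$. By Lemma~\ref{L:formal} we have $T_\fp\simeq k\oplus V$ with $V$ in odd positive degrees. This provides the map $k\to T_\fp$.

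Put $R=T_\fp\otimes_kL=L\oplus(V\otimes_kL)$ and $C=B\otimes_AR$. Then $C\otimes_RL=(B\otimes_Ak)\otimes_kL$ is bounded and has an $L$-algebra map to $L$. Proposition~\ref{P:section} gives an $R$-algebra map $C\to R$, that is, an $A$-algebra map $B\to R$.
\end{proof}

\section{D\'evissage for dualizable categories}
We now prove descent of compact generation for a category that is already known to be dualizable. We first work over a ring.

\begin{theorem}\label{T:dev-ring}
Let $A\to B$ be a faithfully flat or descendable homomorphism of rings. Assume that $B\otimes_A\kappa(\fp)$ is bounded for every prime $\fp$ of residue characteristic $0$. Let $\cC$ be a dualizable $A$-linear category.
\begin{enumerate}
\item If $\cC_B$ has a compact generator, then so has $\cC$.
\item If $\cC_B$ is compactly generated and $A$ satisfies the chain condition, then $\cC$ is compactly generated.
\end{enumerate}
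\end{theorem}
\begin{proof}
By Lemma~\ref{L:single}(2), in both cases it is enough to show that $\cC$ is compactly generated. By Lemma~\ref{L:efimov}, we may assume that $\cC^\omega=0$, and we must then show that $\cC=0$.

Suppose not. Then $\cC_B\neq0$ by Lemma~\ref{L:single}(1). Let $Z$ be a set of compact generators of $\cC_B$, with one element in case (1). Regard $\End(z)$, for $z\in Z$, as an associative $A$-algebra, and put
\[
\Sigma=\bigcup_{z\in Z}\supp\End(z)\subseteq\Spec A.
\]
This set is non-empty by Lemma~\ref{L:support}. It has a maximal element $\fp$: use Lemma~\ref{L:support} in case (1) and the chain condition in case (2). Put $k=\kappa(\fp)$. For some $z$, the $B\otimes_Ak$-module $\End(z)\otimes_Ak$ is non-zero, so $B\otimes_Ak\neq0$. Let $T$ and $B\to T_\fp\otimes_kL$ be as in Theorem~\ref{T:quasi-section}.

We claim that $\cC_T=\cC_{T_\fp}$. Let $f\in A\setminus\fp$, and let $T'$ be the tensor product of $T$ with the Koszul algebra on $f$. For $z\in Z$, a prime in the support of $\End(z)\otimes_AT'$ belongs to $\Sigma$ and contains both $\fp$ and $f$. There is no such prime, so this algebra vanishes by Lemma~\ref{L:support}. It is the endomorphism algebra of $z\otimes_AT'$ in $\cC_{B\otimes_AT'}$. Hence $z\otimes_AT'=0$.

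As $Z$ generates $\cC_B$, we get $c\otimes_AT'\otimes_AB=0$ for every $c\in\cC$. Thus $c\otimes_AT'=0$ by Lemma~\ref{L:single}(1). In other words, $f$ acts invertibly on $c\otimes_AT$. These objects generate $\cC_T$, which proves the claim.

The dualizable category $\cC_{T_\fp}$ is $k$-linear through the map $k\to T_\fp$. Its base change to $L$ is $\cC_{T_\fp\otimes_kL}$. This is also a base change of $\cC_B$, so it is compactly generated. By Corollary~\ref{C:fields}, $\cC_T=\cC_{T_\fp}$ is compactly generated. Corollary~\ref{C:ind-perfect} now gives $\cC_T=0$. But $k$ is a $T$-algebra, so $\cC_{B\otimes_Ak}=0$. Then $\End(z)\otimes_Ak=0$ for all $z\in Z$, contradicting $\fp\in\Sigma$.
\end{proof}

Over ring spectra we cannot use residue fields or quotient rings. For a finitely presented covering, however, Lemma~\ref{L:vanishing} only asks for a module, and a classical quasi-section provides one.

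\begin{theorem}\label{T:dev-spectral}
Let $A\to B$ be as in Theorem~\ref{T:spectral}, and let $\cC$ be a dualizable $A$-linear category. If $\cC_B$ is compactly generated (resp.\ has a compact generator), then the same holds for $\cC$.
\end{theorem}
\begin{proof}
As before, we assume that $\cC^\omega=0$ and $\cC\neq0$, and seek a contradiction. By \cite[8.10.5, 11.2.6]{EGA}, there are a noetherian subring $R\subseteq\pi_0A$ and a faithfully flat ring extension $R\to S$ of finite type with $\pi_0B=S\otimes_R\pi_0A$. Then $\pi_*B=S\otimes_R\pi_*A$.

For an ideal $I=(f_1,\dots,f_s)$ of $R$, put
\[
K=\bigotimes_{i=1}^s\cofib(f_i\colon A\to A).
\]
Let $\cC^I\subseteq\cC$ consist of the objects $c$ with $c[f^{-1}]=0$ for all $f\in I$. This is the localizing subcategory generated by the objects $c\otimes_AK$, where it suffices to take $c\in\cC^I$. It is smashing, with right adjoint given by tensoring with $\bigotimes_i\fib(A\to A[f_i^{-1}])$ \cite[\S7.1]{SAG}. So $\cC^I$ is dualizable and has no non-zero compact objects. Moreover, $(\cC^I)_B$ is generated by the compact objects $z\otimes_AK$ with $z\in(\cC_B)^\omega$.

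Choose $I$ maximal such that $\cC^I\neq0$. If $g\in R\setminus I$ and $c\in\cC^I$, then $\cofib(g\colon c\to c)$ lies in $\cC^{I+(g)}=0$. So every element of $R\setminus I$ acts invertibly on $\cC^I$, while no element of $I$ does. It follows that $I$ is a prime ideal $\fp$. We replace $\cC$ by $\cC^\fp$ and invert $R\setminus\fp$ in $R$, $S$, $A$ and $B$. Now $R$ is local with maximal ideal $\fp=(f_1,\dots,f_s)$, and $\cC$ is generated by the objects $c\otimes_AK$.

Let $\fq$ be a closed point of $\Spec S/\fp S$ at which this scheme is Cohen--Macaulay. Lift a system of parameters of $S_\fq/\fp S_\fq$ to $g_1,\dots,g_d\in S_\fq$. This is a regular sequence, and each quotient $S_i=S_\fq/(g_1,\dots,g_i)$ is flat over $R$ \cite[Thm.~22.5 and its corollary]{Matsumura}. Let $P$ be the $B$-module obtained from $B[(S\setminus\fq)^{-1}]$ by taking the cofibers of $g_1,\dots,g_d$ in turn. By flatness of the $S_i$, each of these maps is injective on homotopy groups. Hence $\pi_*P=S_d\otimes_R\pi_*A$.

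The vector space $S_d/\fp S_d$ has finite dimension $r>0$. Lift a basis to a map $\alpha\colon R^{\oplus r}\to S_d$. This gives a map $A^{\oplus r}\to P$ that induces $\alpha\otimes_R\pi_*A$ on homotopy groups. Let $K_0$ be the Koszul complex of $f_1,\dots,f_s$ over $R$. Its homology has finite length and $\alpha\otimes_R\kappa(\fp)$ is an equivalence, so $K_0\otimes_R\alpha$ is a quasi-isomorphism. As its source and target are bounded complexes of flat modules, it remains one after tensoring with $\pi_*A$.

For any $A$-module $M$, the module $K\otimes_AM$ has a natural finite filtration. The first page of its spectral sequence is the Koszul complex of $f_1,\dots,f_s$ on $\pi_*M$. We conclude that $K^{\oplus r}\to K\otimes_AP$ is an equivalence. Thus $K\otimes_AP$ is a $B$-module that is perfect over $A$ and has $K$ as a retract. Lemma~\ref{L:vanishing}, for the constant system $T_\lambda=B$, gives $c\otimes_AK=0$ for all $c\in\cC$. So $\cC=0$, a contradiction.
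\end{proof}

\section{Descent of dualizability}
It remains to show that the categories in our main theorems are dualizable. For descendable maps this is well known.

\begin{lemma}\label{L:desc-dual}
Let $A\to B$ be a descendable map of $\EE$-rings and let $\cC$ be an $A$-linear category. If $\cC_B$ is dualizable, then so is $\cC$.
\end{lemma}
\begin{proof}
The symmetric monoidal functor $\Lin(A)\to\Tot\Lin(B^\bullet)$ is an equivalence; see \cite[\S3]{Mathew} or \cite[\S D.3]{SAG}. An object in a limit of symmetric monoidal $\infty$-categories is dualizable if its components are \cite[Prop.~4.6.1.11]{HA}.
\end{proof}

A faithfully flat map need not be descendable. We show that it still behaves like one on $\aleph_1$-compactly generated categories, by adapting the argument of \cite[\S3]{Mathew} for countably presented maps. We need the following known fact; see \cite[Thm.~7.4.1]{Krause10} and \cite{Efimov}.

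\begin{lemma}\label{L:tot}
Let $\cC^\bullet$ be a cosimplicial diagram of $\aleph_1$-compactly generated stable categories. Suppose that its transition functors $\alpha_!$ preserve colimits and $\aleph_1$-compact objects. Then $\Tot\cC^\bullet$ is $\aleph_1$-compactly generated, and every object with $\aleph_1$-compact components is $\aleph_1$-compact.
\end{lemma}
\begin{proof}
The last assertion holds because countable limits of spaces commute with $\aleph_1$-filtered colimits.

Let $\cS$ be the category of families $y^n\in\cC^n$ with coherent maps $\alpha_!y^m\to y^n$ for $\alpha\colon[m]\to[n]$. The evaluation functors on $\cS$ preserve colimits and are jointly conservative. Evaluation at $[m]$ has the left adjoint $x\mapsto(\bigoplus_{\alpha\colon[m]\to[n]}\alpha_!x)_n$. Hence $\cS$ is $\aleph_1$-compactly generated, and the evaluation functors preserve $\aleph_1$-compact objects. The category $\Tot\cC^\bullet$ is the common kernel of the countably many functors $\Psi_\alpha(y)=\cofib(\alpha_!y^m\to y^n)$.

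Let $y\in\Tot\cC^\bullet$, and let $x_0\to y$ be a map from an $\aleph_1$-compact object of $\cS$. Write $y$ as an $\aleph_1$-filtered colimit of such objects. Since $\Psi_\alpha(y)=0$, there is a factorization $x_0\to x_1\to y$, where $x_1$ is $\aleph_1$-compact and every $\Psi_\alpha$ kills $x_0\to x_1$. Repeat this, and put $x_\infty=\varinjlim x_n$. Then $x_\infty$ is $\aleph_1$-compact and lies in $\Tot\cC^\bullet$, and $x_0\to y$ factors through it. So every non-zero $y$ receives a non-zero map from an $\aleph_1$-compact object of $\Tot\cC^\bullet$.
\end{proof}

Let $\Lin^1(A)\subseteq\Lin(A)$ be the full subcategory of $\aleph_1$-compactly generated categories. It is stable under tensor products and base change, and it contains all dualizable categories.

\begin{proposition}\label{P:flat-dual}
Let $A\to B$ be a faithfully flat homomorphism of rings.
\begin{enumerate}
\item The functor $\Lin^1(A)\to\Tot\Lin^1(B^\bullet)$ is an equivalence.
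\item If $\cC\in\Lin^1(A)$ and $\cC_B$ is dualizable, then $\cC$ is dualizable.
\item Let $G$ be an $A$-linear functor between compactly generated categories. If $G_B$ preserves compact objects, then so does $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
The functor $\Lin(A)\to\Tot\Lin(B^\bullet)$ has the right adjoint $\cC^\bullet\mapsto\Tot\cC^\bullet$. By Lemma~\ref{L:tot}, this adjunction restricts to the categories in (1). Since $\D(B)$ is dualizable in $\Lin(A)$, base change to $B$ commutes with limits. Thus
\[
(\Tot\cC^\bullet)_B=\Tot\cC^{\bullet+1}=\cC^0,
\]
and the counit is an equivalence.

Let $\cC\in\Lin^1(A)$, and consider the unit $U\colon\cC\to\widehat{\cC}=\Tot\cC_{B^\bullet}$. It is fully faithful if $y\to\Tot(y\otimes_AB^\bullet)$ is an equivalence for every $y\in\cC$. The fiber of this map is $\varprojlim_ny\otimes_AI^{\otimes n}$, where $I=\fib(A\to B)=(B/A)[-1]$.

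The module $W=(B/A)^{\otimes2}$ is flat. By Lazard's theorem, it is an $\aleph_1$-filtered colimit of modules $W_\beta$, each a countable filtered colimit of finite free modules. Each $W_\beta$ has projective dimension at most $1$, so the composite $W_\beta[-2]\to I^{\otimes2}\to A$ is zero. Let $x\in\cC$ be $\aleph_1$-compact and let $y'\in\cC$. Every map $x\to y'\otimes_AI^{\otimes2}$ factors through some $y'\otimes_AW_\beta[-2]$, and so becomes zero in $y'$. Hence the composite of two consecutive maps in the tower $\pi_*\Hom(x,y\otimes_AI^{\otimes n})$ is zero. The limit therefore vanishes, and $U$ is fully faithful. In particular, an object of $\Lin^1(A)$ is zero if its base change to $B$ is zero.

By Lemma~\ref{L:tot}, $U$ preserves $\aleph_1$-compact objects. So the quotient $\widehat{\cC}/\cC$ belongs to $\Lin^1(A)$. Its base change to $B$ is zero, because $U_B$ is an equivalence by the first paragraph. Thus $\widehat{\cC}/\cC=0$, which proves (1).

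For (2), the descent datum $\cC_{B^\bullet}$ has dualizable components, and their duals lie in $\Lin^1$. It is therefore dualizable in $\Tot\Lin^1(B^\bullet)$. The equivalence in (1) is symmetric monoidal, so $\cC$ is dualizable.

For (3), the right adjoints of the functors $G_{B^n}$ preserve colimits. They are thus $B^n$-linear and commute with base change. Their totalization is a right adjoint to $G=\Tot G_{B^\bullet}$ that preserves colimits. So $G$ preserves compact objects.
\end{proof}

\section{Applications}
We record three consequences. The first concerns moduli of smooth and proper categories.

\begin{corollary}
Smooth and proper dg algebras, up to Morita equivalence, form a stack for the fpqc topology on affine schemes.
\end{corollary}
\begin{proof}
They are the dualizable objects of the symmetric monoidal $\infty$-category $\Dg(A)$ \cite{Toen}. The functor $\Dg$ preserves finite products, and the equivalence of Theorem~\ref{T:stack} is symmetric monoidal. Passing to dualizable objects commutes with limits.
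\end{proof}

The second goes beyond flat coverings. It applies, for example, when $\Spec B$ is the disjoint union of a finite affine open covering of a scheme that is proper and surjective over $\Spec A$.

\begin{corollary}\label{C:h}
Let $A$ be a noetherian ring such that $A\otimes_\Z\Q$ is regular (e.g., a noetherian $\mathbb{F}_p$-algebra). Let $\Spec B\to\Spec A$ be an $h$-covering and let $\cC$ be an $A$-linear category. If $\cC_B$ is compactly generated (resp.\ has a compact generator), then the same holds for $\cC$.
\end{corollary}
\begin{proof}
An $h$-covering of noetherian affine schemes is descendable \cite[Prop.~11.25]{BS}. If $\fp$ has residue characteristic $0$, then $A_\fp$ is regular, so $\kappa(\fp)$ has finite flat dimension over $A$. Thus Theorem~\ref{T:generators}(2) applies.
\end{proof}

Finally, compact generation for an algebraic stack may be checked after an arbitrary extension of the ground field, or after completing a noetherian local base ring.

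\begin{corollary}
Let $A\to B$ be a faithfully flat homomorphism of rings, and let $X$ be a quasi-compact and quasi-separated algebraic stack over $A$. If $\Dqc(X_B)$ has a compact generator, then so has $\Dqc(X)$. If $\Dqc(X_B)$ is compactly generated and $A$ satisfies the chain condition, then $\Dqc(X)$ is compactly generated.
\end{corollary}
\begin{proof}
Let $U_\bullet$ be the \v{C}ech nerve of a smooth covering of $X$ by an affine scheme. Each $U_n$ is a quasi-compact and quasi-separated algebraic space. So $\Dqc(U_n)$ is compactly generated, and its compact objects are the perfect complexes (e.g., \cite{HR}). By Lemma~\ref{L:tot}, $\Dqc(X)=\Tot\Dqc(U_\bullet)$ is $\aleph_1$-compactly generated. Since $\Dqc(X)_B=\Dqc(X_B)$, Theorem~\ref{T:generators}(1) applies.
\end{proof}

\end{document}
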